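\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\dot{H}^{s_0}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Scattering for general NLS by counting bubbles]{Global existence and scattering for general nonlinear Schr\"odinger equations by counting bubbles}
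\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global existence and scattering theorems of Duyckaerts and Phan for Schr\"odinger equations whose nonlinearity is a power plus general lower order terms. The proof uses no profile decomposition, stability theory or minimal counterexample. It rests on Bessel's inequality, applied to weak limits of rescalings of a single solution, and on one interaction Morawetz estimate valid in all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}
We study, in dimension $d\geq 1$, the equation
\begin{equation}\label{NLS}
 i\partial_tu+\Delta u=g(u),\qquad u(0)=u_0,
\end{equation}
where $g$ is a lower order perturbation of the nonlinearity of
\begin{equation}\label{NLSh}
 i\partial_tv+\Delta v=g_0(v),\qquad g_0(v)=\iota_0|v|^{p_0}v,\quad \iota_0\in\{\pm1\}.
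\end{equation}
Let $s_0=\frac d2-\frac2{p_0}$ be the critical Sobolev exponent of \eqref{NLSh}, and $m=\lceil s_0\rceil$. Throughout the article we make the same hypothesis as Duyckaerts and Phan \cite{DP}.

\begin{assumption}\label{A:g}
We have $g=g_0+g_1$, where $g_1\in C^{m+1}(\C,\C)$ and, for some $\max(1,\frac4d)<p_1\leq p_2<p_0$,
\[
 |D^kg_1(z)|\lesssim |z|^{p_1+1-k}+|z|^{p_2+1-k},\qquad 0\leq k\leq m+1.
\]
Either $m\leq p_0$, or $g$ is a polynomial in $z,\overline z$. Finally, $g(z)=G'(|z|^2)z$ for a real-valued $C^1$ function $G$ with $G(0)=0$.
\end{assumption}

We write $T_+(u)$ for the maximal time of existence of a solution $u$, and $M(u)=\int|u|^2$ for its mass. We say that $u$ \emph{scatters} forward in time in a Sobolev space if $T_+(u)=\infty$ and $e^{-it\Delta}u(t)$ converges in that space as $t\to\infty$.

\subsection{Global well-posedness}
The first result transfers to \eqref{NLS} the following information on \eqref{NLSh}, which depends on a parameter $A_0\in(0,\infty]$.

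\begin{property}\label{Prop}
Every $\Hs$ solution $u$ of \eqref{NLSh} such that
\begin{equation}\label{bound}
 \limsup_{t\to T_+(u)}\|u(t)\|_{\Hs}<A_0
\end{equation}
is global and scatters in $\Hs$ forward in time.
\end{property}

If $\iota_0=1$ and $s_0=1$, all $\dot H^1$ solutions of \eqref{NLSh} are global and scatter \cite{CKSTT08,RV,Vi}, so that Property \ref{Prop} holds with $A_0=\infty$. See \cite{KV} and the references in \cite{DP} for other exponents.

\begin{theorem}\label{T:GWP}
Assume Property \ref{Prop}. If an $H^{s_0}$ solution $u$ of \eqref{NLS} satisfies \eqref{bound}, then $T_+(u)=\infty$.
\end{theorem}

\begin{corollary}\label{C:GWP}
If $\iota_0=1$ and $s_0=1$, all $H^1$ solutions of \eqref{NLS} are global.
\end{corollary}

These are Theorem 1.2 and Corollary 1.3 of \cite{DP}.

\subsection{Scattering}
Let
\begin{equation}\label{kappa}
 \Pi(a)=aG'(a)-G(a),\qquad \kappa=\sup_{a>0}\frac{\max(0,-\Pi(a))}{a^{1+2/d}}.
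\end{equation}
Since $\Pi(a)=\frac{\iota_0p_0}{p_0+2}a^{1+p_0/2}+O(a^{1+p_1/2}+a^{1+p_2/2})$ and $p_1>4/d$, the constant $\kappa$ is finite exactly when $\iota_0=1$.

\begin{theorem}\label{T:scatt}
There exists $c_d>0$, depending only on $d$, with the following property. Assume $\iota_0=1$, and let $u$ be a solution of \eqref{NLS} with $\kappa M(u_0)^{2/d}\leq c_d$.
\begin{enumerate}
\item[(a)] If $s_0>1$, Property \ref{Prop} holds, $u_0\in H^{s_0}$ and $u$ satisfies \eqref{bound}, then $u$ is global and scatters in $H^{s_0}$ forward in time.
\item[(b)] If $s_0\leq1$ and $u_0\in H^1$, then $u$ is global and scatters in $H^1$ in both time directions.
\end{enumerate}
\end{theorem}

This contains the four scattering theorems in the introduction of \cite{DP}. There, $g$ is called defocusing when $\Pi>0$ almost everywhere. In that case $\iota_0=1$ and $\kappa=0$, the condition on the mass is empty, and we obtain \cite[Theorems 1.5 and 1.6]{DP}. For any $g$ with $\iota_0=1$ we obtain \cite[Theorems 1.7 and 1.8]{DP}, with the mass threshold $m_c=(c_d/\kappa)^{d/2}$. This threshold depends neither on $A_0$ nor on the energy.

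Both theorems follow from one observation. The lifespan of a bounded solution that does not scatter splits into infinitely many intervals $I_k$, each containing a bubble of mass at some scale $\lambda_k\lesssim|I_k|^{1/2}$. We show that \emph{there cannot be arbitrarily long runs of consecutive bubbles whose scales tend to zero}. Indeed, each such bubble is produced by a definite amount of the $\Hs$ norm of $u$ at the start of the run. By Bessel's inequality, the bubbles gather in a bounded number of clusters. One cluster thus contains infinitely many bubbles in the limit, and zooming in on it gives a solution of \eqref{NLSh} that violates Property \ref{Prop}.

Consequently, a positive proportion of the bubbles have scale comparable to $1$. This gives $\sum|I_k|=\infty$, which is Theorem \ref{T:GWP}. Under the assumptions of Theorem \ref{T:scatt}, an interaction Morawetz estimate shows that only $O(\sqrt n)$ of the first $n$ bubbles have scale comparable to $1$, a contradiction.

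\subsection{Previous works}
For two powers and $s_0\leq1$, the problem was studied by Zhang \cite{Zh} and by Tao, Visan and Zhang \cite{TVZ}. They combine perturbation theory, uniform space-time bounds for \eqref{NLSh} and the interaction Morawetz inequality.

In the generality above, the proof of \cite{DP} follows the method of Kenig and Merle \cite{KM}. It builds a long-time perturbation theory and a nonlinear profile decomposition with two kinds of profiles. It then upgrades Property \ref{Prop} to a uniform bound by a first minimal counterexample argument, constructs a compact solution of \eqref{NLS} by a second one, and excludes this solution by controlling its center and using a virial identity. None of these steps occurs here, and we use no result of \cite{DP}. We do not reprove the profile decomposition itself, and our $m_c$ is not meant to reach the variational thresholds of \cite[Section 6]{DP} and \cite{DP2}.

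Several of our ingredients are borrowed. The subdivision into intervals carrying bubbles is due to Bourgain \cite{Bo}; see also \cite{Na,Tao}, where it is likewise confronted with Morawetz estimates. We find the bubbles with the refined Sobolev inequality of \cite{GMO}, proved by Hedberg's method \cite{He}. Weak limits along orthogonal sequences of symmetries, and Bessel's inequality for them, are the starting point of profile decompositions \cite{BG,Ke}. For weak limits of bounded nonscattering solutions, see \cite{DKM}.

The interaction Morawetz functional was introduced in \cite{CKSTT04}, and we write its derivative as Planchon and Vega \cite{PV} do. Focusing terms were handled with such functionals by Dodson \cite{Do}, by Dodson and Murphy \cite{DM}, from whom we take the idea of averaging the weight over scales, and for combined powers in \cite{BDF}. Su and Zhao \cite{SZ} recently combined the identity of \cite{PV} with the diamagnetic inequality and a weighted Sobolev inequality, as we do. Our contribution is the counting argument of Proposition \ref{P:count}, together with the form of the Morawetz estimate that complements it (Proposition \ref{P:Mor}).

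\subsection{Outline}
Section \ref{S:prelim} contains the local theory that we need. In Section \ref{S:bubbles} we construct and count the bubbles, and in Section \ref{S:GWP} we deduce Theorem \ref{T:GWP}. The Morawetz estimate is proved in Section \ref{S:Mor}, and Theorem \ref{T:scatt} in Section \ref{S:scatt}.

\section{Preliminaries and Cauchy theory}\label{S:prelim}

\subsection{Notations and function spaces}
Let
\[
 q=\frac{2(d+2)}d,\qquad r=\frac{p_0(d+2)}2,\qquad r_0=\frac{dp_0}2,
\]
so that $\Hs\subset L^{r_0}$. For an interval $I$ we set $X(I)=L^r(I\times\R^d)$ and
\[
 \|u\|_{\dot W^\sigma(I)}=\||\nabla|^\sigma u\|_{L^q(I\times\R^d)},\qquad
 \|F\|_{\dot Z^\sigma(I)}=\||\nabla|^\sigma F\|_{L^{q'}(I\times\R^d)}.
\]
We let $W^\sigma=\dot W^0\cap\dot W^\sigma$ and $Z^\sigma=\dot Z^0\cap\dot Z^\sigma$. We recall the Strichartz estimates \cite{Ca}. If $v(t)=e^{it\Delta}f-i\int_{t_0}^te^{i(t-\tau)\Delta}F(\tau)\,d\tau$, with $t_0\in I$ or $t_0=\inf I$, then $v\in C(I,\dot H^\sigma)$ and
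\begin{equation}\label{Str}
 \|v\|_{L^\infty(I,\dot H^\sigma)}+\|v\|_{\dot W^\sigma(I)}\lesssim\|f\|_{\dot H^\sigma}+\|F\|_{\dot Z^\sigma(I)}.
\end{equation}
The right-hand side also controls $|\nabla|^\sigma v$ in the other admissible Strichartz norms. For $\sigma=s_0$ it therefore controls $\|v\|_{X(I)}$, by Sobolev's inequality.

Let $s_0\leq\sigma\leq m$. An $H^\sigma$ \emph{solution} of \eqref{NLS} on $I$ is a function in $C(I,H^\sigma)$ that belongs to $W^\sigma\cap X$ on compact subintervals and satisfies Duhamel's formula. The $\Hs$ solutions of \eqref{NLSh} are defined in the same way, with $\Hs$ and $\dot W^{s_0}$. By \eqref{Str} and Lemma \ref{L:NL} below, these are the usual Strichartz solutions of \cite{CW90,DP}.

\subsection{Nonlinear estimates}
We use three classical inequalities, valid for $\sigma>0$ and Lebesgue exponents in $(1,\infty)$. The first is the product rule \cite{ChW,GO}
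\[
 \||\nabla|^\sigma(fh)\|_{c}\lesssim\|f\|_{a}\||\nabla|^\sigma h\|_{b}+\||\nabla|^\sigma f\|_{a'}\|h\|_{b'},
\]
for any exponents $a,b,a',b'$ with $\frac1c=\frac1a+\frac1b=\frac1{a'}+\frac1{b'}$ (in this formula the primes do not denote conjugation). The second is the chain rule \cite{ChW,Tay}: if $\sigma<1$, $F\in C^1$ and $|DF(z)|\lesssim|z|^p$ with $p\geq0$, then
\begin{equation}\label{chain}
 \||\nabla|^\sigma F(f)\|_{c}\lesssim\|f\|_{a}^p\,\||\nabla|^\sigma f\|_{b},\qquad \tfrac1c=\tfrac pa+\tfrac1b.
\end{equation}
The third is the interpolation inequality
\[
 \||\nabla|^{\alpha}f\|_{b_\alpha}\lesssim\|f\|_a^{1-\alpha/\sigma}\||\nabla|^\sigma f\|_b^{\alpha/\sigma},\qquad
 \tfrac1{b_\alpha}=\tfrac{1-\alpha/\sigma}a+\tfrac{\alpha/\sigma}b,\quad 0<\alpha<\sigma.
\]

\begin{lemma}\label{L:NL}
There exists $\theta\in(0,p_1)$ such that, on any interval and for $0\leq\sigma\leq m$,
\begin{gather}
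 \label{NL0}\|g_0(u)\|_{\dot Z^\sigma}\lesssim\|u\|_X^{p_0}\|u\|_{\dot W^\sigma},\\
 \label{NL1}\|g(u)\|_{\dot Z^\sigma}\lesssim \Theta(u)\|u\|_{\dot W^\sigma},\qquad
 \|g(u)-g(v)\|_{Z^0}\lesssim(\Theta(u)+\Theta(v))\|u-v\|_{W^0},
\end{gather}
where $\Theta(u)=\|u\|_X^{p_0}+\|u\|_X^\theta\|u\|_{W^0}^{p_1-\theta}$.
\end{lemma}

\begin{proof}
Say that $F\in C^m$ has type $p$ if it is a homogeneous polynomial of degree $p+1$, or if $p\geq m-1$ and $|D^kF(z)|\lesssim|z|^{p+1-k}$ for $0\leq k\leq m$. For such $F$, \eqref{chain} holds for all $\sigma\in[0,m]$ (see also \cite{Ka}). This is clear if $\sigma\leq1$ or if $F$ is linear. Otherwise, apply the product rule to $DF(f)\nabla f$, and induction on $m$ to $DF$. The left-hand side of \eqref{chain} is then bounded by a multiple of
\[
 \|f\|_a^p\||\nabla|^\sigma f\|_b+\|f\|_a^{p-1}\||\nabla|^{\sigma-1}f\|_{b_{\sigma-1}}\|\nabla f\|_{b_1},
\]
and the interpolation inequality gives \eqref{chain}. Taking $(a,b,c)=(\frac{p(d+2)}2,q,q')$ and using H\"older's inequality in time, we get
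\[
 \|F(u)\|_{\dot Z^\sigma}\lesssim\big\||u|^p\big\|_{L^{(d+2)/2}_{t,x}}\|u\|_{\dot W^\sigma}.
\]
Since $g_0$ has type $p_0$, this proves \eqref{NL0}.

Next, $g$ is a finite sum of functions with types in $[p_1,p_0]$. This is clear if $g$ is a polynomial. If $m\leq p_0$, let $P$ be the Taylor polynomial of $g$ at $0$ of degree $m-1$, and let $\chi\in C_0^\infty(\C)$ be equal to $1$ near $0$. The homogeneous parts of $P$ have types in $[p_1,p_0]$, the function $\chi(g-P)$ has type $\max(p_1,m-1)$, and $(1-\chi)(g-P)$ has type $p_0$.

Finally, $q<\frac{p_1(d+2)}2<r$, so that $\||u|^{p_0}+|u|^{p_1}\|_{L^{(d+2)/2}_{t,x}}\leq\Theta(u)$ for a suitable $\theta$. This gives the first estimate in \eqref{NL1}. The second follows from H\"older's inequality and $|Dg(z)|\lesssim|z|^{p_0}+|z|^{p_1}$.
\end{proof}

\subsection{Cauchy theory}
Let $s_0\leq\sigma\leq m$ and $u_0\in H^\sigma$, and fix a small $\delta>0$. On a short interval $I\ni0$, the norm of $e^{it\Delta}u_0$ in $W^\sigma\cap X$ is at most $\delta$. By \eqref{Str} and \eqref{NL1}, the Duhamel map is a contraction of the ball of radius $2\delta$ of this space, which is complete for the $W^0$ distance. The second estimate in \eqref{NL1} also gives uniqueness. We thus have a unique maximal $H^\sigma$ solution.

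The mass is conserved, and so is the energy $\int|\nabla u|^2+G(|u|^2)$ when $\sigma=1$ (see \cite{Ca,Oz}). If $\iota_0=1$, then $G(a)\geq-Ca$. Hence:
\begin{equation}\label{H1}
 \text{if $\iota_0=1$ and $s_0\leq1$, every $H^1$ solution of \eqref{NLS} is bounded in $H^1$.}
\end{equation}

\begin{lemma}\label{L:local}
Let $u$ be an $H^\sigma$ solution of \eqref{NLS} with $B=\sup_{0\leq t<T_+}\|u(t)\|_{H^\sigma}<\infty$. There exist $\eta,C>0$ such that, for every interval $I\subset[0,T_+)$,
\begin{equation}\label{local}
 \|u\|_{X(I)}\leq\eta\ \Longrightarrow\ \|u\|_{W^\sigma(I)}+\|g(u)\|_{Z^\sigma(I)}\leq C.
\end{equation}
If $\|u\|_{X([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters in $H^\sigma$ forward in time.
\end{lemma}

\begin{proof}
We can assume $I=[t_0,t_1]$. The continuous function $Y(t)=\|u\|_{W^\sigma([t_0,t])}$ vanishes at $t_0$ and satisfies $Y\lesssim B+(\eta^{p_0}+\eta^\theta Y^{p_1-\theta})Y$. If $\eta$ is small in terms of $B$, then $Y\lesssim B$, and \eqref{local} follows from \eqref{NL1}.

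If $\|u\|_{X([0,T_+))}$ is finite, then \eqref{local} gives $u\in W^\sigma([0,T_+))$ and $g(u)\in Z^\sigma([0,T_+))$. By \eqref{Str}, $e^{-it\Delta}u(t)$ converges in $H^\sigma$ as $t\to T_+$. If $T_+$ were finite, we could continue $u$ past $T_+$.
\end{proof}

\section{Concentration bubbles}\label{S:bubbles}

In this section, $s_0\leq\sigma\leq m$ and $u$ is an $H^\sigma$ solution of \eqref{NLS} such that
\begin{equation}\label{nonscatt}
 \sup_{0\leq t<T_+}\|u(t)\|_{H^\sigma}<\infty,\qquad\|u\|_{X([0,T_+))}=\infty.
\end{equation}
With $\eta$ given by Lemma \ref{L:local}, we choose $0=T_0<T_1<\cdots$, tending to $T_+$, such that
\[
 \|u\|_{X(I_k)}=\eta,\qquad I_k=[T_{k-1},T_k],\quad k\geq1.
\]
Constants may depend on $u$, but not on the indices $k,j,l,n$.

\subsection{Existence of bubbles}

\begin{lemma}\label{L:bubble}
For each $k\geq1$ there exists $(\lambda_k,t_k,x_k)\in(0,\infty)\times I_k\times\R^d$ such that
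\begin{equation}\label{bubble}
 \lambda_k^2\lesssim|I_k|,\qquad\int_{B(x_k,\lambda_k)}|u(t_k,x)|^2\,dx\gtrsim\lambda_k^{2s_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_N$ and $P_{\leq N}$, $N\in2^{\mathbb Z}$, be the Littlewood--Paley projections. By Bernstein's inequality,
\[
 \|P_{\leq N}u\|_{X(I_k)}\lesssim(N^2|I_k|)^{1/r}\sup_{t\in I_k}\|u(t)\|_{\Hs}.
\]
We can thus choose $N_0\gtrsim|I_k|^{-1/2}$ such that the left-hand side is at most $\eta/2$ for $N=N_0$. Let
\[
 \beta=\sup_{N>N_0}N^{-2/p_0}\|P_Nu\|_{L^\infty(I_k\times\R^d)},
\]
and let $h(t)$ be the Hardy--Littlewood maximal function of $|\nabla|^{s_0}u(t)$. Since $s_0+\frac2{p_0}=\frac d2$ and $\frac qr=\frac4{dp_0}$, we have on $I_k\times\R^d$
\[
 |u-P_{\leq N_0}u|\lesssim\sum_{N>N_0}\min\big(\beta N^{2/p_0},hN^{-s_0}\big)\lesssim\beta^{1-q/r}h^{q/r}.
\]
Taking the $L^r$ norm, we obtain $\eta\lesssim\beta^{1-q/r}\|u\|_{\dot W^{s_0}(I_k)}^{q/r}$. Hence $\beta\gtrsim1$ by \eqref{local}. So there are $N>N_0$ and $t_k\in I_k$ such that
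\[
 N^{2/p_0}\lesssim\|P_Nu(t_k)\|_{\infty}\lesssim N^{d/2}\sup_{x}\|u(t_k)\|_{L^2(B(x,1/N))}.
\]
The last inequality comes from the rapid decay of the kernel of $P_N$. We take $\lambda_k=1/N$.
\end{proof}

\subsection{Counting the bubbles}

\begin{proposition}\label{P:count}
Assume either that $\sigma>s_0$, or that Property \ref{Prop} holds and $u$ satisfies \eqref{bound}. Then there exist an integer $L$ and $\lambda_*>0$ such that
\begin{equation}\label{count}
 \forall k\geq0,\qquad\max(\lambda_{k+1},\ldots,\lambda_{k+L})\geq\lambda_*.
\end{equation}
\end{proposition}

\begin{proof}
If $\sigma>s_0$, choose $s$ with $s_0<s<\min(\sigma,\frac d2)$. By \eqref{bubble} and the H\"older and Sobolev inequalities, $\lambda_k^{s_0}\lesssim\lambda_k^s$. Thus \eqref{count} holds with $L=1$.

In the other case, assume that \eqref{count} fails. Then for each $n$ there is $k_n$ such that $\lambda_{k_n+j}<1/n$ for $1\leq j\leq n$. Necessarily $k_n\to\infty$. So there is $A<A_0$ such that $\|u(t)\|_{\Hs}\leq A$ on $[T_{k_n},T_+)$ for large $n$. We write
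\[
 (\lambda_n^j,t_n^j,x_n^j)=(\lambda_{k_n+j},t_{k_n+j},x_{k_n+j}),
\]
and note that $\lambda_n^j\to0$ for every fixed $j\geq1$.

We will extract countably many subsequences, and pass to a diagonal subsequence without changing notation. We can thus assume that, for all $j,l\geq1$, the sequence
\begin{equation}\label{param}
 \left(\frac{\lambda_n^l}{\lambda_n^j},\ \frac{t_n^l-t_n^j}{(\lambda_n^j)^2},\ \frac{x_n^l-x_n^j}{\lambda_n^j}\right)
\end{equation}
either converges in $(0,\infty)\times\R\times\R^d$ or leaves every compact subset of this set. In the first case we write $j\sim l$. This is an equivalence relation. We will prove that every class is finite (Step 3) and that there are finitely many classes (Step 4), which is absurd.

\medskip
\emph{Step 1. Weak limits.} Fix $j$, and let
\[
 v_n(t,x)=(\lambda_n^j)^{2/p_0}u\big(t_n^j+(\lambda_n^j)^2t,\ x_n^j+\lambda_n^jx\big),\qquad
 a_n^l=\frac{T_{k_n+l}-t_n^j}{(\lambda_n^j)^2}\quad(l\geq0).
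\]
We can assume $a_n^l\to a^l\in[-\infty,\infty]$. The sequence $(a^l)_l$ is nondecreasing, and $a^0\leq0\leq a^j$. We have
\[
 i\partial_tv_n+\Delta v_n=h_n(v_n),\qquad h_n(z)=(\lambda_n^j)^{2+2/p_0}g\big((\lambda_n^j)^{-2/p_0}z\big).
\]
Since $\lambda_n^j\to0$ and $p_1\leq p_2<p_0$, $h_n\to g_0$ locally uniformly on $\C$.

For $l\geq j$, we extend the restriction of $v_n$ to $[a_n^0,a_n^l]$ by the free flow on both sides. The resulting function is
\begin{equation}\label{vnl}
 v_n^l(t)=e^{it\Delta}f_n^j-i\int_{-\infty}^te^{i(t-\tau)\Delta}F_n^l(\tau)\,d\tau,\qquad t\in\R,
\end{equation}
where $f_n^j=e^{-ia_n^0\Delta}v_n(a_n^0)$ and $F_n^l=\one_{[a_n^0,a_n^l]}h_n(v_n)$. By scaling and \eqref{local},
\[
 \|f_n^j\|_{\Hs}\leq A,\qquad\sup_{t\in\R}\|v_n^l(t)\|_{\Hs}\leq A,\qquad\|F_n^l\|_{\dot Z^{s_0}(\R)}\leq Cl.
\]
We can therefore assume $f_n^j\rightharpoonup f^j$ in $\Hs$ and $F_n^l\rightharpoonup F^l$ in $\dot Z^{s_0}(\R)$. Define $v^l$ by \eqref{vnl}, with $f^j,F^l$ in place of $f_n^j,F_n^l$. By \eqref{Str}, $v^l\in C(\R,\Hs)\cap\dot W^{s_0}(\R)\cap X(\R)$.

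If $\tau_n\to\tau$ in $\R$ and $\psi\in L^2$, then $\one_{t<\tau_n}e^{i(t-\tau_n)\Delta}\psi$ converges strongly in $L^q(\R^{1+d})$ to $\one_{t<\tau}e^{i(t-\tau)\Delta}\psi$. Pairing $|\nabla|^{s_0}v_n^l(\tau_n)$ with $\psi$ and then using Rellich's theorem, we obtain
\begin{equation}\label{weak}
 v_n^l(\tau_n)\to v^l(\tau)\quad\text{weakly in $\Hs$ and strongly in $L^2_{\rm loc}(\R^d)$.}
\end{equation}
In particular, $\|v^l(t)\|_{\Hs}\leq A$ for all $t$.

By \eqref{weak} and dominated convergence, $v_n^l\to v^l$ in $L^2_{\rm loc}(\R^{1+d})$, hence almost everywhere after extraction. Thus $F_n^l\to\one_{(a^0,a^l)}g_0(v^l)$ almost everywhere. Since $s_0<d/q'$, Sobolev's inequality shows that $(F_n^l)_n$ is bounded in $L^{q'}_{\rm loc}(\R^{1+d})$. Its weak and pointwise limits therefore agree:
\begin{equation}\label{limeq}
 F^l=\one_{(a^0,a^l)}\,g_0(v^l).
\end{equation}

Finally, let $l\geq j$ with $l\sim j$, and let $(\mu^l,\tau^l,y^l)$ be the limit of \eqref{param}. By \eqref{bubble} and \eqref{weak}, $\|v^l(\tau^l)\|_{L^2(B(y^l,\mu^l))}\gtrsim(\mu^l)^{s_0}$. By H\"older's inequality,
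\begin{equation}\label{limbubble}
 \|v^l(\tau^l)\|_{L^{r_0}(B(y^l,\mu^l))}\gtrsim1.
\end{equation}

\medskip
\emph{Step 2. Lower bound for $f^j$.} Take $l=j$ in Step 1, so that $\tau^l=0$. By \eqref{limbubble}, $\|v^j(0)\|_{\Hs}\gtrsim1$. The function
\[
 Y(t)=\|v^j\|_{\dot W^{s_0}((-\infty,t))}+\|v^j\|_{X((-\infty,t))}
\]
is continuous and tends to $0$ at $-\infty$. By \eqref{Str}, \eqref{limeq} and \eqref{NL0},
\[
 Y(t)+\|v^j(t)\|_{\Hs}\lesssim\|f^j\|_{\Hs}+Y(t)^{p_0+1}.
\]
If $\|f^j\|_{\Hs}$ is below a constant depending only on $d$ and $p_0$, a continuity argument gives $\|v^j(0)\|_{\Hs}\lesssim\|f^j\|_{\Hs}$. Hence there is $\delta>0$ such that
\begin{equation}\label{lower}
 \forall j\geq1,\qquad\|f^j\|_{\Hs}\geq\delta.
\end{equation}

\medskip
\emph{Step 3. Every class is finite.} Assume that the class of $j$ is infinite, and use the notation of Step 1. For $l>j$ with $l\sim j$ we have, by \eqref{bubble},
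\begin{equation}\label{order}
 0\leq a^{l-1}\leq\tau^l\leq a^l,\qquad0<(\mu^l)^2\lesssim a^l-a^{l-1}.
\end{equation}
There are infinitely many such $l$. So all the $a^l$, $l\geq j$, are finite and strictly smaller than $b=\sup_la^l\in(0,\infty]$, and $\tau^l\to b$ as $l\to\infty$ in the class of $j$.

For $l'>l\geq j$, the functions $v_n^l$ and $v_n^{l'}$ agree on $(-\infty,a_n^l]$. Hence $v^l=v^{l'}$ on $(-\infty,a^l]$. By \eqref{limeq}, the $v^l$ therefore define an $\Hs$ solution $v$ of \eqref{NLSh} on $[0,b)$. It satisfies $\sup_t\|v(t)\|_{\Hs}\leq A<A_0$, and \eqref{limbubble} holds with $v$ in place of $v^l$.

If $b<\infty$, then $\mu^l\to0$ by \eqref{order}. By \eqref{limbubble}, $v(t)$ has no limit in $L^{r_0}$ as $t\to b$. Thus $T_+(v)=b<\infty$, which contradicts Property \ref{Prop}.

If $b=\infty$, then $v$ scatters in $\Hs$ by Property \ref{Prop}. Free solutions with data in $\Hs$ tend to $0$ in $L^{r_0}$, by the dispersive estimate and density. Hence $\|v(t)\|_{r_0}\to0$, which contradicts \eqref{limbubble}.

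\medskip
\emph{Step 4. There are finitely many classes.} We have $f_n^j=U_n^ju(T_{k_n})$, where
\[
 U_n^j\varphi=(\lambda_n^j)^{2/p_0}\big(e^{i(t_n^j-T_{k_n})\Delta}\varphi\big)(x_n^j+\lambda_n^j\,\cdot)
\]
is unitary on $\Hs$. If $j\not\sim l$, then $U_n^l(U_n^j)^{-1}\to0$ weakly. To see this, it suffices to test on functions with Fourier transforms in $C_0^\infty(\R^d\setminus\{0\})$, along subsequences. If the first component of \eqref{param} tends to $0$ or $\infty$, the Fourier supports are eventually disjoint. If it converges in $(0,\infty)$, we use the dispersive estimate when the second component tends to $\pm\infty$, and the Riemann--Lebesgue lemma when the second component is bounded.

Let $\mathcal J$ be a finite set of pairwise inequivalent indices. Let $S=\sum_{j\in\mathcal J}\|f^j\|_{\Hs}^2$ and $\varphi_n=\sum_{j\in\mathcal J}(U_n^j)^{-1}f^j$. Then
\[
 \|\varphi_n\|_{\Hs}^2\to S,\qquad\big(u(T_{k_n}),\varphi_n\big)_{\Hs}=\sum_{j\in\mathcal J}(f_n^j,f^j)_{\Hs}\to S.
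\]
The Cauchy--Schwarz inequality gives Bessel's inequality $S\leq A^2$. By \eqref{lower}, $\mathcal J$ has at most $A^2/\delta^2$ elements. This concludes the proof.
\end{proof}

\section{Global well-posedness}\label{S:GWP}

\begin{proof}[Proof of Theorem \ref{T:GWP}]
By \eqref{bound} and conservation of mass, $u$ is bounded in $H^{s_0}$ on $[0,T_+)$. If $T_+<\infty$, Lemma \ref{L:local} shows that \eqref{nonscatt} holds with $\sigma=s_0$. By Proposition \ref{P:count} and \eqref{bubble}, $|I_k|\gtrsim\lambda_*^2$ for infinitely many $k$. Hence $T_+=\sum_k|I_k|=\infty$, a contradiction.
\end{proof}

Corollary \ref{C:GWP} follows from Theorem \ref{T:GWP} with $A_0=\infty$ and \eqref{H1}, applied to the solutions $u(t)$ and $\overline u(-t)$.

\begin{remark}
If $d\geq2$ and $u$ is radial, Property \ref{Prop} is needed only for radial solutions. Indeed, \eqref{bubble} gives $\|u(t_k)\|_{L^{r_0}(B(x_k,\lambda_k))}\gtrsim1$. The same holds for the rotations of this ball, so only a bounded number of them can be disjoint. Thus $|x_k|\lesssim\lambda_k$. After multiplying $\lambda_k$ by a constant we can take $x_k=0$, and the solution $v$ of Step 3 is then radial.
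\end{remark}

\section{Interaction Morawetz estimate}\label{S:Mor}

For $R\geq2$ and $z\in\R^d$, let
\[
 \phi_R(z)=\int_1^R(\ell^2+|z|^2)^{1/2}\,\frac{d\ell}{\ell^{1/2}},\qquad
 w_R(z)=\int_1^R\frac{\ell^2}{(\ell^2+|z|^2)^{3/2}}\,\frac{d\ell}{\ell^{1/2}}.
\]

\begin{proposition}\label{P:Mor}
There exists $c_d>0$ with the following property. Let $\iota_0=1$ and $\sigma=\max(1,s_0)$. Let $u$ be a bounded $H^\sigma$ solution of \eqref{NLS} on $[0,\infty)$ with $\kappa M(u)^{2/d}\leq c_d$. Then, for all $T>0$ and $R\geq2$,
\begin{equation}\label{Mor}
 \int_0^T\!\!\int(w_R*|u|^2)\,|u|^q\,dx\,dt\leq C\left(R^{1/2}+R^{-1/2}\|u\|_{W^0([0,T])}^q\right),
\end{equation}
where $C$ depends on $u$ but not on $T$ or $R$.
\end{proposition}

We first prove two lemmas. In both, the constant $C_d$ depends only on $d$.

\begin{lemma}\label{L:weight}
The derivatives of $\phi_R$ of positive order are bounded, and
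\[
 |\nabla\phi_R|\leq2R^{1/2},\qquad D^2\phi_R\geq w_R\,\mathrm{Id},\qquad 0\leq\Delta\phi_R\leq C_d\big(w_R+R^{-1/2}\big).
\]
Moreover, $w_R\geq w_2>0$, $|\nabla w_R|\leq3w_R$, and $w_R$ is a bounded positive definite function.
\end{lemma}

\begin{proof}
The Hessian of $(\ell^2+|z|^2)^{1/2}$ has eigenvalues between $\ell^2(\ell^2+|z|^2)^{-3/2}$ and $(\ell^2+|z|^2)^{-1/2}$. This gives $D^2\phi_R\geq w_R\,\mathrm{Id}$ and $\Delta\phi_R\lesssim\langle z\rangle^{-1/2}$. If $\langle z\rangle\leq R/2$, integration over $\langle z\rangle\leq\ell\leq2\langle z\rangle$ gives $w_R(z)\gtrsim\langle z\rangle^{-1/2}$. Otherwise $\langle z\rangle^{-1/2}\lesssim R^{-1/2}$. This proves the bound on $\Delta\phi_R$. Next,
\[
 (\ell^2+|z|^2)^{-3/2}=\frac1{\Gamma(3/2)}\int_0^\infty e^{-\tau(\ell^2+|z|^2)}\tau^{1/2}\,d\tau,
\]
so $w_R$ is a superposition of Gaussians with positive coefficients, and is positive definite. The other claims are immediate.
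\end{proof}

\begin{lemma}\label{L:coercive}
For real-valued $f\in H^1$, let
\[
 Q(f)=\iint w_R(x-y)\,|f(y)\nabla f(x)+f(x)\nabla f(y)|^2\,dx\,dy.
\]
Then $\int(w_R*f^2)|f|^q\leq C_d\,M(f)^{2/d}Q(f)$.
\end{lemma}

\begin{proof}
We can assume $f\neq0$. Let $V=w_R*f^2>0$ and $h=V^{1/2}f\in H^1$. We have
\[
 V^{1/2}\nabla h(x)=V\nabla f+\tfrac12f\nabla V=\int w_R(x-y)f(y)\big(f(y)\nabla f(x)+f(x)\nabla f(y)\big)\,dy.
\]
The Cauchy--Schwarz inequality in $y$ gives $\|\nabla h\|_2^2\leq Q(f)$. If $d\geq3$ we conclude by the H\"older and Sobolev inequalities:
\[
 \int V|f|^q=\int h^2|f|^{4/d}\leq\|h\|_{\frac{2d}{d-2}}^2M(f)^{2/d}\lesssim M(f)^{2/d}Q(f).
\]
If $d\leq2$, we expand the square in $Q(f)$. The cross term is nonnegative because $w_R$ is positive definite, so that $\int V|\nabla f|^2\leq Q(f)$. Hence
\[
 \|\nabla(hf)\|_1\leq\|f\|_2\big(\|\nabla h\|_2+\|V^{1/2}\nabla f\|_2\big)\leq2\big(M(f)Q(f)\big)^{1/2}.
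\]
It remains to note that $\int Vf^4=\|hf\|_2^2\lesssim\|\nabla(hf)\|_1^2$ if $d=2$, and that $\int Vf^6\leq M(f)\|hf\|_\infty^2\leq M(f)\|\nabla(hf)\|_1^2$ if $d=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Mor}]
We can assume $M=M(u)>0$. Let $\rho=|u|^2$ and $J=\Im(\overline u\nabla u)$. Summing over repeated indices, we have the local conservation laws
\begin{equation}\label{cons}
 \partial_t\rho=-2\partial_jJ_j,\qquad
 \partial_tJ_j=-\partial_k\Big(2\Re(\partial_j\overline u\,\partial_ku)-\tfrac12\partial_j\partial_k\rho\Big)-\partial_j\Pi(\rho).
\end{equation}
They follow from the usual computation after mollifying $u$ in $x$. One can pass to the limit because $u\in C_tH^1$ and, locally in time, $u\in W^1$ and $g(u)\in Z^1$. Note that $\Pi(\rho)\in C_tL^1$, since $H^\sigma\subset L^{p_0+2}$.

Let
\[
 \mathcal V(t)=\iint\rho(t,y)\,\nabla\phi_R(x-y)\cdot J(t,x)\,dx\,dy,
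\]
so that $|\mathcal V(t)|\leq2R^{1/2}M^{3/2}\|\nabla u(t)\|_2$. By \eqref{cons} and integration by parts,
\begin{multline*}
 \mathcal V'=\iint\partial_j\partial_k\phi_R(x-y)\Big[2\rho(y)\Re(\partial_j\overline u\,\partial_ku)(x)-2J_j(x)J_k(y)+\tfrac12\partial_j\rho(x)\partial_k\rho(y)\Big]\,dx\,dy\\
 +\int(\Delta\phi_R*\rho)\,\Pi(\rho)\,dx.
\end{multline*}
Let $\Omega(x,y)=(\nabla_x+\nabla_y)\big(u(x)\overline u(y)\big)$. Since $\overline u\nabla u=\frac12\nabla\rho+iJ$ and $\phi_R$ is even, the double integral equals
\[
 \iint\partial_j\partial_k\phi_R(x-y)\Re\big(\Omega_j\overline{\Omega_k}\big)\,dx\,dy.
\]
The diamagnetic inequality gives $|\Omega|\geq\big|(\nabla_x+\nabla_y)(|u(x)||u(y)|)\big|$. By Lemma \ref{L:weight}, the double integral is therefore at least $Q(|u|)$.

By \eqref{kappa}, $\Pi(\rho)\geq-\kappa|u|^q$. Lemmas \ref{L:weight} and \ref{L:coercive} then give
\[
 \mathcal V'\geq\big(C_d^{-1}M^{-2/d}-C_d\kappa\big)\int(w_R*\rho)|u|^q\,dx-C_d\kappa MR^{-1/2}\int|u|^q\,dx.
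\]
We take $c_d=1/(2C_d^2)$ and integrate over $[0,T]$.
\end{proof}

\section{Scattering}\label{S:scatt}

\begin{proof}[Proof of Theorem \ref{T:scatt}]
Let $\sigma=\max(1,s_0)$. Since $\overline u(-t)$ also solves \eqref{NLS}, it suffices to consider positive times. The solution is bounded in $H^\sigma$ on $[0,T_+)$, by \eqref{bound} and conservation of mass in case (a), and by \eqref{H1} in case (b). By Lemma \ref{L:local}, we only have to exclude \eqref{nonscatt}.

Assume that \eqref{nonscatt} holds. Proposition \ref{P:count} applies in all cases: by hypothesis if $s_0>1$, by \cite{CKSTT08,RV,Vi} if $s_0=1$, and because $\sigma>s_0$ if $s_0<1$. Thus \eqref{count} holds and, as in Section \ref{S:GWP}, $T_+=\infty$.

\medskip
\emph{Step 1. Contribution of one bubble.} By \eqref{bubble} and conservation of mass, the scales $\lambda_k$ are bounded above by some $\lambda^*$. Fix $\chi\in C_0^\infty(B(0,2\lambda^*))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,\lambda^*)$, and let $B_k=B(x_k,2\lambda^*)$.

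Let $k$ be such that $\lambda_k\geq\lambda_*$. By \eqref{cons} and the $H^1$ bound, the function $t\mapsto\int\chi(x-x_k)|u(t,x)|^2\,dx$ is Lipschitz, uniformly in $k$. By \eqref{bubble}, its value at $t_k$ is $\gtrsim\lambda_*^{2s_0}$, and $|I_k|\gtrsim\lambda_*^2$. Hence there is $\varepsilon>0$, independent of $k$, such that $\int_{B_k}|u(t)|^2\geq\varepsilon$ on a subinterval of $I_k$ of length $\varepsilon$. At these times,
\[
 w_R*|u|^2\geq\varepsilon\min_{|z|\leq4\lambda^*}w_2(z)\quad\text{on }B_k,\qquad
 \int_{B_k}|u|^q\,dx\geq\varepsilon^{q/2}|B_k|^{-2/d}.
\]
So there is $c_*>0$, independent of $k$ and of $R\geq2$, such that
\begin{equation}\label{one}
 \lambda_k\geq\lambda_*\ \Longrightarrow\ \int_{I_k}\!\int(w_R*|u|^2)|u|^q\,dx\,dt\geq c_*.
\end{equation}

\medskip
\emph{Step 2. End of the proof.} Let $n\geq2$, and apply Proposition \ref{P:Mor} with $T=T_{nL}$ and $R=n$. By \eqref{count} and \eqref{one}, the left-hand side of \eqref{Mor} is at least $nc_*$. By \eqref{local}, $\|u\|_{W^0([0,T])}^q\lesssim nL$. Hence
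\[
 nc_*\lesssim n^{1/2}+n^{-1/2}\,nL=(1+L)\,n^{1/2},
\]
which is false for large $n$.
\end{proof}

\end{document}
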